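\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{An elementary proof of pluri-fine local connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\square$}

\begin{document}

\maketitle \footnote{2020 Mathematics Subject Classification 32U15, 31C40}

\begin{abstract}
We give a short proof of the theorem of El Marzguioui and Wiegerinck that the pluri-fine topology
is locally connected. From potential theory it needs only the Riesz decomposition and the mean
value inequality in the plane.
\end{abstract}

\section{Introduction}

Let $\Omega$ be an open subset of $\mathbb{C}^{n}$. Its pluri-fine topology is generated by the
sets $\{\varphi>c\}$ and $\{\varphi<c\}$ with $\varphi\in PSH(\Omega)$ and $c\in\mathbb{R}$. It is
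the complex counterpart of Cartan's fine topology, whose local connectedness was proved by Fuglede
\cite{Fu71}. In his study of fine holomorphy in several variables, Fuglede \cite{Fu86} asked
whether the pluri-fine topology has the same property.

El Marzguioui and Wiegerinck answered the question with two different proofs. The first
\cite{EW1} cuts a plurisubharmonic function along a pluri-finely open partition and then takes the
infimum over all partitions. It depends on two theorems from Fuglede's theory of finely
subharmonic functions, and on Lelong's theorem that a bounded function which is subharmonic on
complex lines is plurisubharmonic. The second (\cite{EW2}, see also \cite[Section 2]{W}) avoids
finely subharmonic functions. It uses the Beurling--Nevanlinna theorem on harmonic measure to find
circles, with radii bounded below, in all complex lines through a point. It then constructs
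polygonal paths inside these circles and invokes the fine connectedness of segments. The subject
is also treated in the monograph \cite{EF}, which we have not been able to consult.

The proof below uses none of these results, nor the local connectedness of the classical fine
topology. Suppose that a pluri-finely open partition separates two nearby points at which a
plurisubharmonic function $u$ is close to its upper bound. On the complex line through the points,
one finite cover by discs replaces the partition by a \emph{Euclidean} one. Cutting $\max(u,0)$
along the latter plainly gives two subharmonic functions, and the mean value inequality shows that
there is not enough area for both. No paths have to be constructed, and the size of the discs is
irrelevant.

\begin{theorem}\label{main}
Let $\Omega\subseteq\mathbb{C}^{n}$ be open. Every point of a pluri-finely open set
$U\subseteq\Omega$ lies in a pluri-finely open, pluri-finely connected subset of $U$. That is,
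$\Omega$ is locally connected in its pluri-fine topology.
\end{theorem}

The corollary drawn in \cite{EW1} follows too, without the quasi-Lindel\"of property.

\begin{corollary}\label{cor}
A pluri-finely open set has at most countably many pluri-fine components, and each of them is
pluri-finely open.
\end{corollary}

Several ingredients are borrowed. The two lemmas of Section 2 are known, and we prove them for
completeness. Restriction to complex lines and the cutting of a subharmonic function into two
pieces come from \cite{EW1}; see also \cite[Lemma 4.2]{EW2}. Covering a compact set by small
figures whose boundaries lie in a finely open set is an idea of Fuglede \cite{Fu75}, and minimal
covers by squares are used in \cite[Lemma 3.2]{EW2} to build polygons. Our covering step is also
close to the theorem of Gamelin and Lyons \cite{GL} that a connected, finely open set in the plane
is finely connected. The simplification lies in applying the cover directly to a partition and
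concluding by a comparison of areas.

\section{Preliminaries}

Topological terms without the prefix ``pluri-fine'' refer to the Euclidean topology. Open subsets
of $\Omega$ are pluri-finely open, because real linear functions are plurisubharmonic. We write
$B(a,r)$ for open balls in $\mathbb{C}^{n}$, $D(a,r)$ for open discs in $\mathbb{C}$, and
$\mathbb{D}=D(0,1)$.

We use two textbook facts, for which see \cite{Ra}. The \emph{mean value inequality} says that a
subharmonic function $v\geq0$ on $D(a,r)$ satisfies
$$
\pi r^{2}v(a)\leq\int_{D(a,r)}v\,dA,
$$
where $dA$ is area measure. The \emph{Riesz decomposition} says that if $v$ is subharmonic near
$0\in\mathbb{C}$ and $v(0)>-\infty$, then in a neighbourhood of $0$
\begin{equation}\label{riesz}
v(\zeta)=h(\zeta)+\int\log|\zeta-w|\,d\mu(w),
\end{equation}
with $h$ harmonic and $\mu$ a finite positive measure of compact support.

The first lemma is a normalized form of an observation of Bedford and Taylor
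\cite[Theorem 2.3]{BT}.

\begin{lemma}\label{base}
Let $U\subseteq\Omega$ be pluri-finely open and let $a\in U$. There are a closed ball
$\overline{B}=\overline{B(a,r)}\subset\Omega$ and a function $u\in PSH(\Omega)$ such that
$$
u(a)=5,\qquad u\leq6\ \mbox{ on }\overline{B},\qquad \overline{B}\cap\{u\geq0\}\subseteq U.
$$
\end{lemma}

\noindent\textit{Proof}. The sets $\{\varphi<c\}$ are open by upper semicontinuity. Hence, by the
definition of the topology, $U$ contains a set
$$
\overline{B}\cap\{\varphi_{1}>c_{1}\}\cap\dots\cap\{\varphi_{m}>c_{m}\},
$$
where $\overline{B}\subset\Omega$ is a closed ball about $a$, $m\geq1$,
$\varphi_{j}\in PSH(\Omega)$ and $\varphi_{j}(a)>c_{j}$. Composing $\varphi_{j}$ with an increasing
affine function, we arrange that $\varphi_{j}(a)=0$ and $c_{j}=-6$. Shrink the ball until
$\varphi_{j}\leq1/m$ on $\overline{B}$ for all $j$, and put $u=5+\varphi_{1}+\dots+\varphi_{m}$.
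The first two properties are clear. At a point of $\overline{B}\setminus U$ some $\varphi_{j}$ is
at most $-6$, so there $u\leq5-6+(m-1)/m<0$. \qed

\medskip
The second lemma is the classical fact that a thin set in the plane misses arbitrarily small
circles, cf.\ \cite[Theorem 7.3.9]{AG}. The proof uses the usual circular projection of the Riesz
measure.

\begin{lemma}\label{circles}
Let $V\subseteq\Omega$ be pluri-finely open, let $p\in V$, and let $L$ be a complex line through
$p$. Then $V\cap L$ contains arbitrarily small circles centred at $p$.
\end{lemma}

\noindent\textit{Proof}. Identify $L$ with $\mathbb{C}$ so that $p=0$. Let $v$ be the restriction
to $L$ of the function given by Lemma \ref{base} for $V$ and $p$. Then $v(0)=5$, and it suffices to
find arbitrarily small circles $|\zeta|=\rho$ on which $v\geq0$.

Write $v$ as in (\ref{riesz}). Since $v(0)$ is finite, $\log|w|$ is $\mu$-integrable and
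$\mu(\{0\})=0$. Put $k(t)=\max(0,-\log|1-t|)$. For $|\zeta|=\rho$ we have
$|\zeta-w|/|w|\geq\bigl|1-\rho/|w|\bigr|$, so for small $\rho$
\begin{equation}\label{lower}
v(\zeta)-v(0)\geq h(\zeta)-h(0)-I(\rho),\qquad\mbox{where }\
I(\rho)=\int k\Bigl(\frac{\rho}{|w|}\Bigr)\,d\mu(w).
\end{equation}
The function $k$ is $O(t)$ at $0$, has a logarithmic singularity at $1$, and vanishes for
$t\geq2$. Tonelli's theorem and the substitution $t=\rho/|w|$ therefore give
$$
\int_{0}^{\infty}I(\rho)\,\frac{d\rho}{\rho}
=\mu(\mathbb{C})\int_{0}^{\infty}k(t)\,\frac{dt}{t}<\infty .
$$
As $1/\rho$ is not integrable at $0$, there are arbitrarily small $\rho$ with $I(\rho)<1$. By
(\ref{lower}) and the continuity of $h$, we have $v\geq0$ on $|\zeta|=\rho$ whenever such a $\rho$
is small enough. \qed

\section{Proof of Theorem \ref{main}}

By a \emph{splitting} of a pluri-finely open set $U$ we mean a decomposition $U=V\cup W$ into two
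disjoint pluri-finely open sets, either of which may be empty. The point of the next lemma is that
one neighbourhood serves for all splittings.

\begin{lemma}\label{key}
Let $U\subseteq\Omega$ be pluri-finely open and let $a\in U$. There is a pluri-finely open set $N$
with $a\in N\subseteq U$ such that $N\subseteq V$ for every splitting $U=V\cup W$ with $a\in V$.
\end{lemma}

\noindent\textit{Proof}. Take $r$ and $u$ from Lemma \ref{base}, and set
$$
N=B(a,r/2)\cap\{u>4\}.
$$
This set is pluri-finely open, and $a\in N\subseteq U$. Suppose that $U=V\cup W$ is a splitting
with $a\in V$ and that there is a point $b\in N\cap W$. From now on we work in the complex line
through $a$ and $b$. We identify it affinely with $\mathbb{C}$ so that $a=0$ and its intersection
with $B(a,r)$ is $\mathbb{D}$. Then $|b|<1/2$. The set
$$
K=\overline{\mathbb{D}}\cap\{u\geq0\}
$$
is compact, contains $0$ and $b$, and lies in $V\cup W$.

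By Lemma \ref{circles}, each $z\in K$ is the centre of an open disc $D_{z}$ whose boundary lies in
$V$ if $z\in V$, and in $W$ if $z\in W$. Choose $D_{z}$ so small that it contains no point of
$\{0,b\}\setminus\{z\}$. From these discs select a finite cover of $K$ with as few members as
possible. It must include $D_{0}$ and $D_{b}$. Let $G$ be the union of the selected discs with
centre in $V$, and $H$ the union of those with centre in $W$. By minimality, no selected disc
contains another. So if two of them meet, then their boundary circles meet, and their centres are
both in $V$ or both in $W$. Thus the open sets $G$ and $H$ satisfy
$$
G\cap H=\emptyset,\qquad K\subset G\cup H,\qquad 0\in G,\qquad b\in H.
$$

Define $u_{G}$ on $\mathbb{D}$ to be $\max(u,0)$ on $\mathbb{D}\cap G$ and $0$ elsewhere. The open
sets $\mathbb{D}\cap G$, $\mathbb{D}\cap H$ and $\mathbb{D}\setminus K$ cover $\mathbb{D}$. The
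function $u_{G}$ is subharmonic on the first and vanishes on the other two, so it is subharmonic on
$\mathbb{D}$. The same holds for $u_{H}$, defined with $H$ in place of $G$. Both functions are
non-negative, and $u_{G}+u_{H}=\max(u,0)\leq6$. Since $u_{G}(0)=5$, $u_{H}(b)>4$ and
$D(b,1/2)\subset\mathbb{D}$, the mean value inequality yields
$$
6\pi<\pi u_{G}(0)+\frac{\pi}{4}\,u_{H}(b)
\leq\int_{\mathbb{D}}u_{G}\,dA+\int_{D(b,1/2)}u_{H}\,dA
\leq\int_{\mathbb{D}}(u_{G}+u_{H})\,dA\leq6\pi,
$$
a contradiction. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}}. Call two points of $U$ equivalent if they lie in the
same part of every splitting of $U$. By Lemma \ref{key}, each equivalence class $Q$ is pluri-finely
open. So is $U\setminus Q$, being the union of the other classes. Consequently, if $Q=V\cup W$ is a
splitting of $Q$, then $V$ and $W\cup(U\setminus Q)$ form a splitting of $U$. All points of $Q$ lie
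in the same part of it, so $V$ or $W$ is empty. Hence every class is pluri-finely open and
pluri-finely connected. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor}}. The classes above partition $U$ into pluri-finely
open, pluri-finely connected sets, so they are its pluri-fine components. Each contains a compact
set $\overline{B}\cap\{u\geq0\}$ as in Lemma \ref{base}. This set has positive volume, because the
mean of $u$ over $\overline{B}$ is at least $5$. A disjoint family of sets of positive volume in
$\mathbb{C}^{n}$ is at most countable. \qed

\end{document}
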